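\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ps}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Division rings without free symmetric algebras]{Division rings with free algebras but without free symmetric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

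\subjclass[2020]{Primary 16K40, 16W10; Secondary 16S10, 16W60}
\keywords{Infinite dimensional division rings, division rings with involution, free associative algebras, algebraic elements}

\begin{abstract}
Ferreira, Gon\c calves and S\'anchez asked whether a division ring with involution that contains a free algebra of rank two must contain one generated by symmetric elements.

We show that it need not. Over every countable field of characteristic zero, we construct a division algebra with involution, finitely generated as an algebra over its center, which contains a noncommutative free group algebra although all its symmetric elements are algebraic over the center. The involution can be of either kind. This also disproves the involutional version of Makar-Limanov's conjecture. For involutions of the second kind and uncountable centers, the answer to the question is positive.
\end{abstract}

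\maketitle

\section*{Introduction}

Makar-Limanov conjectured in \cite{ML} that every finitely generated division ring of infinite dimension over its center has a free subalgebra of rank two. Many of the division rings for which this has been verified carry an involution. Ferreira, Gon\c calves and S\'anchez \cite{FGS1,FGS2} asked whether a division ring with involution that satisfies the conjecture must contain a free algebra generated by two \emph{symmetric} elements. Ferreira, Fornaroli and Gon\c calves later conjectured that such a pair exists in every finitely generated, infinite dimensional division ring with an involution of the first kind \cite[Conjecture~1.1]{FFG}. S\'anchez asked the corresponding question for free group algebras \cite{San}.

The evidence has been positive. Free symmetric algebras were found in division rings generated by orderable groups \cite{FGS1}, by enveloping algebras of large classes of Lie algebras \cite{FGS2,San}, and by the Weyl algebra \cite{FFG}. There are also general results which say that a ring is small if its symmetric elements are. Amitsur proved that a polynomial identity on the symmetric elements forces one on the whole ring \cite{Am}. Montgomery proved that an algebra with involution over an uncountable field is algebraic if its symmetric elements are \cite{Mo}.

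Makar-Limanov's conjecture itself has recently been refuted by the negative solution of the Kurosh problem for division rings \cite{OAI}; see \cite{Kh} for arbitrary characteristic. Those examples are algebraic and contain no free algebra at all, so they do not decide whether a free algebra, when there is one, can be chosen symmetric.

We prove that in general it cannot. For every countable field $k$ of characteristic zero, we construct a division $k$-algebra $D$ with involution, and elements $g_1,g_2\in D$, with the following properties. \emph{The elements $g_1,g_2$ generate a free group $k$-algebra, $D$ is generated by $g_1,g_2,g_1^*,g_2^*$ as an algebra over its center, and every symmetric element of $D$ is algebraic over the center} (Theorem~\ref{theo:main}). The involution can be of either kind. Thus the question of \cite{FGS1,FGS2}, the conjecture of \cite{FFG} and the question of \cite{San} are all settled in the negative, and Montgomery's theorem fails over countable fields even for division rings.

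The general scheme comes from \cite{OAI}. One works with noncommutative power series over finite dimensional division algebras, and makes one element at a time algebraic by substituting near a small generic point of a symbol algebra. The stabilization of multiplicities, the grouping of linked eigenvalues, the correction of cyclic obstructions degree by degree, and the use of directions independent modulo inner derivations all appear there. Our difficulty is that the substitutions must respect an involution and must remain injective on a fixed free algebra. We meet it by solving the eigenvalue equations through conjugation of the free algebra, which moves it relative to its adjoint without changing its isomorphism type. Only a bounded number of trace conditions cannot be solved in this way, and these can be imposed on the free algebra itself without creating relations. No result of \cite{OAI} is used in the proofs.

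\medskip

In Section~\ref{sec:prelim}, we introduce the power series rings and the substitutions between them.

Section~\ref{sec:traces} determines the linear relations among the differentials of eigenvalues at a generic point. The main tool is a specialization to weighted cyclic shifts.

In Section~\ref{sec:diag}, we show that, after finitely many substitutions, a symmetric element can be diagonalized in a particularly simple way. Both orthogonal and symplectic involutions are needed for this.

In Section~\ref{sec:alg}, we use the diagonal form to make a symmetric element algebraic. The division ring is obtained in Section~\ref{sec:ring} by iteration.

Section~\ref{sec:comments} discusses uncountable centers.

\bigskip

All fields have characteristic zero, and all algebras are associative with $1$. An element $x$ of a ring with involution is \emph{symmetric} if $x^*=x$ and \emph{skew} if $x^*=-x$; we also say that $x$ has \emph{sign} $+$ or $-$. An involution of a division ring is of the \emph{first kind} if it fixes the center elementwise, and of the \emph{second kind} otherwise. A \emph{$*$-homomorphism} is a homomorphism that commutes with the involutions. We write $\Trd$ for the reduced trace, and refer to \cite{KMRT} for central simple algebras with involution.

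\section{Preliminaries}\label{sec:prelim}

This section sets up the rings through which the construction passes and the basic maps between them.

\subsection{Power series and frames}

Let $X$ be a finite set and $A$ a finite dimensional $k$-algebra. We denote by $A\ps X$ the ring of power series in the noncommuting variables $X$, which commute with $A$. It is complete with respect to the ideal $\mm$ of series with zero constant term. The \emph{order} and the \emph{leading form} of a series refer to its nonzero homogeneous component of least degree. A \emph{substitution} is a continuous homomorphism $k\ps X\to k\ps{X'}$ that sends $X$ into $\mm$, or its extension to coefficients in $A$. A \emph{tangent vector} is an assignment of scalars to the variables. The linear and quadratic parts of a scalar series are a linear and a bilinear form on tangent vectors.

An element of $k\ps X$ is a \emph{commutator series} if each of its homogeneous components is a sum of commutators. We write $f\sim f'$ if $f-f'$ is a commutator series. Traces are applied coefficientwise, so that $\Tr(BC)\sim\Tr(CB)$ for matrices $B,C$ over $k\ps X$.

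A \emph{frame over $k$} is a ring $\Lambda=\Delta\ps X$, where $\Delta$ is a finite dimensional central division $k$-algebra with an involution of the first kind, and
$$X=\hh\sqcup\hh^*\sqcup\zz,\qquad l=|\hh|\geq2.$$
Here $\hh^*=\{h^*\mid h\in\hh\}$, and each $z\in\zz$ is declared to be symmetric or skew. The involution extends to $\Lambda$ by reversing words. The variables in $\hh\cup\hh^*$ are \emph{horizontal}, and those in $\zz$ are \emph{vertical}. A frame is a local ring, whose units are the series with nonzero constant term.

A ring homomorphism $\jmath\colon B\to\Lambda$ is \emph{good} if it is injective and, after conjugation by a unit of $\Lambda$, its image lies in $\Delta\ps\hh$ and spans a dense $k$-subspace of $\Delta\ps\hh$.

\subsection{Spectral blocks}\label{sec:blocks}

We use the following standard fact of perturbation theory.

\begin{lem}\label{lem:block}
Let $R$ be a ring, complete with respect to an ideal $J$. Let $A=A_0+A'$ be a square matrix over $R$, where $A_0$ is diagonal with central entries and $A'$ has entries in $J^m$, $m\geq1$. Partition the indices so that diagonal entries of $A_0$ in different parts differ by units. Then $A$ is conjugate to a block diagonal matrix that agrees modulo $J^{m+1}$ with the block diagonal part of $A$.

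If $R=K\ps X$ for a field $K$, and $A=A_0+A_1+A_2+\dotsb$ is the decomposition into homogeneous components, with $A_0=\diag(\lambda_p)$ and the $\lambda_p$ distinct, then the resulting diagonal entries are
\begin{equation}\label{eq:second}
\theta_p=\lambda_p+(A_1)_{pp}+(A_2)_{pp}+\sum_{q\neq p}\frac{(A_1)_{pq}(A_1)_{qp}}{\lambda_p-\lambda_q}\pmod{\mm^3}.
\end{equation}
\end{lem}

\begin{proof}
Let the subscripts $d$ and $o$ denote the block diagonal part and its complement. We look for $\gamma=\gamma_o$ and $C=C_d$ with $A(1+\gamma)=(1+\gamma)C$. This means that
$$C=A_0+(A'+A'\gamma)_d,\qquad \gamma A_0-A_0\gamma=(A'+A'\gamma)_o-\gamma(A'+A'\gamma)_d.$$
The map $\gamma\mapsto\gamma A_0-A_0\gamma$ is invertible on off-diagonal matrices. Hence successive approximation gives a solution $\gamma$ with entries in $J^m$, and both assertions follow from the formula for $C$.
\end{proof}

Let $s$ be a symmetric element of a frame $\Delta\ps X$, with constant term $s_0$. Let $\chi$ be the minimal polynomial of $s_0$ over $k$, and $N$ the degree of $\Delta$. Let $L$ be a finite extension of $k$ that splits $\Delta$ and $\chi$; we enlarge it when necessary. In $M_N(L)$, the element $s_0$ is diagonalizable, and all its eigenvalues have the same multiplicity
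$$\mu(s)=N/\deg\chi.$$
By Lemma~\ref{lem:block}, $s$ is conjugate in $M_N(L\ps X)$ to $\bigoplus_\lambda(\lambda+\beta_\lambda)$, where $\lambda$ runs over the roots of $\chi$, and $\beta_\lambda$ is a matrix of size $\mu(s)$ with entries in $\mm$. We call the $\beta_\lambda$ the \emph{spectral blocks} of $s$.

Their linear parts have an intrinsic description. The centralizer $E$ of $s_0$ in $\Delta$ is a division algebra with center $k[s_0]$, and $\Delta=E\oplus[s_0,\Delta]$ is a $*$-stable decomposition. Project the coefficients of the linear part of $s$ onto $E$. The result is a symmetric element
\begin{equation}\label{eq:projected}
\sum_x s_x\,x,\qquad s_x\in E,
\end{equation}
whose blocks are the linear parts of the $\beta_\lambda$.

\subsection{Generic substitutions}\label{sec:generic}

Fix a frame $\Lambda=\Delta\ps X$ over $k$, and let $r=2^\nu$, $\nu\geq0$. Let $k_1=k(\sigma_1,\tau_1,\dotsc,\sigma_\nu,\tau_\nu)$ be a rational function field, and $Q_1$ the tensor product of the quaternion algebras $(\sigma_i,\tau_i)$ over $k_1$. Endow $Q_1$ with an involution of the first kind, either orthogonal or, if $r\geq2$, symplectic. Choose a basis $\{q_\alpha\}$ of $Q_1$ consisting of symmetric and skew elements. The algebra $\Delta\otimes_kQ_1$ is a central localization of an iterated skew polynomial ring over $\Delta$. It is therefore a domain of finite dimension over $k_1$, that is, a division algebra.

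A tuple $(Y_x)_{x\in X}$ of elements of $Q_1$ is \emph{compatible} if the linear map $x\mapsto Y_x$ commutes with $*$. The compatible tuples form a $k_1$-vector space. Let $\xi$ be a countably infinite set of indeterminates, and from now on let $Y$ be a generic element of this space, with distinct elements of $\xi$ as its coordinates. The remaining elements of $\xi$ are used only in Lemma~\ref{lem:traces}. Put
$$k'=k_1(\xi)((\ep)),\qquad Q=Q_1\otimes_{k_1}k',\qquad \Delta'=\Delta\otimes_kQ.$$
Then $\Delta'$ is a central division $k'$-algebra with an involution of the first kind.

The $Y_h$, $h\in\hh$, are at least two independent generic elements, so they generate $Q$. Call the tuples $([q,Y_h])_{h\in\hh}$, $q\in Q$, \emph{inner}. Choose tuples $V_1,\dotsc,V_{l'}$, defined over $k_1(\xi)$, which form a basis of $Q^{\hh}$ modulo inner tuples. Note that $l'=(l-1)r^2+1\geq2$.

We define a frame $\Delta'\ps{X'}$. Its horizontal variables are $\hh'=\{h'_1,\dotsc,h'_{l'}\}$ and their adjoints. Its vertical variables are $\zeta^+_\alpha$ and $\zeta^-_\alpha$, with the indicated signs, and $z_\alpha$ for $z\in\zz$, with the sign chosen so that $q_\alpha z_\alpha$ has the sign of $z$. Set
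$$\tilde h=\ep Y_h+\sum_iV_{i,h}h'_i,\qquad z'=\sum_\alpha q_\alpha z_\alpha,\qquad \zeta=\sum_\alpha q_\alpha(\zeta^+_\alpha+\zeta^-_\alpha).$$
The \emph{generic substitution of size $r$} is the $*$-homomorphism $\varphi\colon\Delta\ps X\to\Delta'\ps{X'}$ that fixes $\Delta$ and satisfies
\begin{equation}\label{eq:phi}
\varphi(h)=(1+\zeta)\tilde h(1+\zeta)^{-1},\qquad \varphi(h^*)=\varphi(h)^*,\qquad \varphi(z)=\ep Y_z+z'.
\end{equation}
These elements have nonzero constant terms, but all series converge in the topology defined by $\ep$ and $X'$. Generic substitutions are orthogonal unless otherwise stated.

To compute with matrices, we pass to a finite extension $k_2$ of $k_1(\xi)$, enlarged whenever convenient, and write
$$\cO=k_2[[\ep]],\qquad K=k_2((\ep)).$$
Over a finite extension of $k_1$, we identify $Q_1$ with $M_r$ and its involution with the adjoint for a symmetric or alternating form, which can be put in any desired shape. Then $Y$ specializes to every compatible tuple of matrices. The entries of the matrices $z'$, $\zeta$, $\zeta^*$ form a basis of the span of the new vertical variables. The linear part of $\varphi(h)$ is $\sum_iV_{i,h}h_i'+\ep[\zeta,Y_h]$. Consequently,
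\begin{equation}\label{eq:alltangent}
\text{every tuple in $M_r(K)^X$ is a value of the linear part of $(\varphi(x))_{x\in X}$.}
\end{equation}

Any $k\langle X\rangle$-module $M$ of dimension $r/2$ gives a compatible tuple, its \emph{double}. It acts on $M\oplus M^\vee$, with $M^\vee$ the dual space, and the action and the form are
\begin{equation}\label{eq:double}
x(w,\omega)=(xw,\ \omega\circ x^*),\qquad \langle(w,\omega),(w',\omega')\rangle=\omega(w')\pm\omega'(w).
\end{equation}

\begin{lem}\label{lem:slice}
Let $\eta\in Q\ps\uu^{\hh}$ have constant term $(\ep Y_h)_h$. For $f\in\Delta\ps\hh$, let $f(\eta)\in\Delta'\ps\uu$ be its value at $\eta$, each coefficient being an $\ep$-adically convergent sum.
\begin{enumerate}[\rm(1)]
\item There is a substitution $\pi\colon k'\ps{\hh'}\to k'\ps\uu$ such that the tuple $(\pi(\tilde h))_h$ is conjugate to $\eta$ by a unit of $Q\ps\uu$.
\item Suppose that the coefficients in $\eta$ of the variables $u\in\uu$ are linearly independent modulo inner tuples. If a subset of $\Delta\ps\hh$ spans a dense $k$-subspace, then its values at $\eta$ span a dense $k'$-subspace of $\Delta'\ps\uu$.
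\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $w$ be a nonempty word and $q\in Q$. Conjugation by $1+qw$ adds the inner tuple $(\ep[q,Y_h])_h$ to the coefficient of $w$, and otherwise affects only longer words. By induction on the length, all nonconstant coefficients can be moved into the span of the $V_i$.

(2) The subalgebra generated by $\eta$ in $Q\ps\uu/\mm^2$ maps onto $Q$. The kernel is a $Q$-bimodule, hence equal to $Q\otimes W$ for a space $W$ of linear forms. Suppose that a nonzero tangent vector annihilates $W$. Then the corresponding combination of the linear coefficients of $\eta$ is the tuple of values on the $\ep Y_h$ of a derivation of $Q$. It is thus inner, contrary to the hypothesis. So $\eta$ generates $Q\ps\uu$ modulo $\mm^2$, and hence modulo every $\mm^j$.

The map $f\mapsto f(\eta)+\mm^j$ is continuous from the $\mm$-adic to the $\ep$-adic topology. Since all subspaces of the finite dimensional $k'$-space $\Delta'\ps\uu/\mm^j$ are closed, the assertion follows.
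\end{proof}

\begin{lem}\label{lem:good}
If $\jmath\colon B\to\Lambda$ is good and $\varphi$ is a generic substitution of either type, then $\varphi\jmath$ is good. If $0\neq f\in\Lambda$, then $\varphi(f)$ is a unit for all large $r$.
\end{lem}

\begin{proof}
On $\Delta\ps\hh$, the map $\varphi$ is conjugate to $f\mapsto f(\tilde h)$. For $\eta_h=\ep Y_h+u_h$, we have $f(\eta)\equiv f(u)$ modulo $\ep$. So $f\mapsto f(\tilde h)$ is injective by Lemma~\ref{lem:slice}(1). Density follows from Lemma~\ref{lem:slice}(2).

The constant term of $\varphi(f)$ is $f(\ep Y)$. For large $r$, the leading form of $f$ is nonzero on some module of dimension $r/2$, hence on its double, and hence at $Y$.
\end{proof}

\section{Traces and eigenvalues at a generic point}\label{sec:traces}

In this section, we find out to what extent eigenvalues can be moved by using only the vertical variables. We fix a frame and a finite extension $L$ of $k$. Taking $L\subseteq k_2$, we extend $\varphi$ to a map $L\ps X\to M_r(\cO\ps{X'})$.

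\subsection{Mixed cyclic words}

A word is \emph{mixed} if it is neither a word in $\hh$ nor a word in $\hh^*$. Let $\cC$ be the quotient of the vector space $L\ps X$ by the commutator series, $L\ps\hh$ and $L\ps{\hh^*}$. Then $\cC=\prod_{j\geq1}\cC_j$, where $\cC_j$ has as a basis the mixed words of length $j$ up to rotation.

We write $\hat\ell$ for the vertical part of a linear form $\ell$. A series $t\in\mm$ with linear part $\ell$ is \emph{regular} if $\hat\ell\neq0$. Regular series $t_1,\dotsc,t_n$ are \emph{separated} if no two of the forms $\hat\ell_i$ are proportional. A regular linear form can replace one of the vertical letters of the alphabet, and this does not change the description of $\cC$.

\begin{lem}\label{lem:cyclic}
Let $\ell$ be a regular linear form and $f$ a homogeneous polynomial of degree $e\geq1$. If $\ell^ef=0$ in $\cC$, then $f=[\ell,f']$ for some $f'$ of degree $e-1$.
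\end{lem}

\begin{proof}
Regard $\ell$ as a letter. Modulo the elements $[\ell,f']$, each word of length $e$ equals $\ell^e$ or a word $\ell^iu$, where $u$ begins and ends with letters other than $\ell$. The words $\ell^{2e}$ and $\ell^{e+i}u$ are mixed. They are distinct up to rotation, because $\ell^{e+i}$ is the unique longest run of the letter $\ell$.
\end{proof}

For $w\in L\ps X$, let $\nabla w$ be the vertical part of the linear part of $\Tr\varphi(w)$. By \eqref{eq:phi}, it depends only on the class of $w$ in $\cC$. Define linear operators on words by
$$\partial_xw=\sum_{w=uxv}vu,\qquad \partial_{\hh}w=\sum_{h\in\hh}[h,\partial_hw].$$
Omitting the terms in $\zeta^*$, we have
$$\nabla w=\sum_{z\in\zz}\Tr\bigl((\partial_zw)(\ep Y)z'\bigr)+\Tr\bigl((\partial_{\hh}w)(\ep Y)\zeta\bigr)+\dotsb.$$
For homogeneous $w$, let $\nabla_0w$ be the tuple of matrices formed by the $(\partial_zw)(Y)$ and $(\partial_{\hh}w)(Y)$. Rescaling by powers of $\ep$ and reducing modulo $\ep$ gives the following criterion: \emph{elements of $\cC$ have $K$-linearly independent images under $\nabla$ whenever their leading forms have $k_2$-linearly independent images under $\nabla_0$.}

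\begin{lem}\label{lem:shift}
Let $\ell_1,\dotsc,\ell_n$ be separated linear forms, $n\geq0$, and let $e\geq n$.
\begin{enumerate}[\rm(1)]
\item For $r\geq2$, each matrix $\ell_i(Y)$ has $r$ distinct eigenvalues.
\item For large $r$, the tuples $\nabla_0w$, for $w$ a mixed cyclic word of length at most $e$, together with the tuples $\nabla_0\ell_i^j$, for $1\leq i\leq n$ and $e<j\leq r$, are linearly independent over $k_2$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to prove both statements for one specialization of $Y$. Index a basis by $\mathbb Z/r$, and use the symmetric form which pairs the basis vectors $p$ and $-p$. With $E_{pq}$ the matrix units, take
$$Y_x=\sum_{p\in\mathbb Z/r}y_x(p)E_{p,p+1}.$$
Here the vectors $y(p)=(y_x(p))_x$, $0\leq p<r/2$, have independent indeterminates as entries, and $y_x(-1-p)=y_{x^*}(p)$. This tuple is compatible. The characteristic polynomial of $\ell_i(Y)$ is $T^r-\prod_p\ell_i(y(p))$, which proves (1).

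A homogeneous polynomial $f$ of degree $m$, regarded as a multilinear form, has the value
$$f(Y)=\sum_pf\bigl(y(p),\dotsc,y(p+m-1)\bigr)E_{p,p+m}.$$
So tuples coming from different degrees $j\in\{1,\dotsc,r\}$ have disjoint supports, and each degree can be treated separately.

Suppose that $j\leq e$. The map $w\mapsto((\partial_zw)_z,\partial_{\hh}w)$ is injective on $\cC_j$. Indeed, for a cyclic word $w$, the element $z\partial_zw$ is $w$ multiplied by the number of occurrences of $z$. If $w$ has no vertical letters, then $\partial_{\hh}w$ is the sum of the rotations of $w$ that begin in $\hh$ and end in $\hh^*$, minus the sum of those that begin in $\hh^*$ and end in $\hh$. This is nonzero for mixed $w$, and different cyclic words have no rotation in common. Thus the basis of $\cC_j$ gives linearly independent vector-valued polynomial functions of $e$ consecutive weights. Such functions have linearly independent lists of values at $\dim\cC_j$ independent generic points. These points are available as soon as $r/2\geq e\dim\cC_j$.

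Suppose now that $e<j\leq r$, and put $m=j-1$, so that $n\leq m<r$. Some linear combination of the $\partial_z$ sends every $\ell_i^j$ to a nonzero multiple of $\ell_i^m$. It is therefore enough to show that the matrix with $(i,p)$ entry $\prod_{q=p}^{p+m-1}\ell_i(y(q))$ has rank $n$. For $r\geq8n$, there is an interval $J=\{a+1,\dotsc,a+n\}$ disjoint from the images of $J$ and $J+m$ under $p\mapsto-1-p$. Divide each row by its entry in column $a+1$. The next $n$ columns become
$$\prod_{q=a+1}^{a+p}\frac{\ell_i(y(q+m))}{\ell_i(y(q))},\qquad p=1,\dotsc,n.$$
The indeterminates $y(a+p)$ do not occur in the first $p-1$ of these columns, and occur in the $p$th only through the factor $1/\ell_i(y(a+p))$. The rational functions $1/\ell_i$ are linearly independent, since they have different poles. Expansion along the last column shows, by induction on $p$, that all $p\times p$ minors of the first $p$ columns are nonzero.
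\end{proof}

\subsection{Relations among eigenvalues}\label{sec:relations}

Let $t_1,\dotsc,t_n$ be separated, with linear parts $\ell_i$, and let $r\geq2$. By Lemma~\ref{lem:shift}(1) and Hensel's lemma, $\ep^{-1}t_i(\ep Y)$ is diagonalizable over $\cO$, with eigenvalues distinct modulo $\ep$. By Lemma~\ref{lem:block}, $\varphi(t_i)$ is conjugate over $K\ps{X'}$ to $\diag(\theta_{i1},\dotsc,\theta_{ir})$. Let $\lambda_{ip}$ be the constant term of $\theta_{ip}$, and $d\theta_{ip}$ its vertical linear part. If $e_{ip}$ are the eigenprojections of $\ell_i(Y)$, then
\begin{equation}\label{eq:dtheta}
d\theta_{ip}\equiv\Tr\bigl(e_{ip}\,\hat\ell_i(z')\bigr)\pmod\ep.
\end{equation}

For $\psi\in L[[T]]$, the matrix that diagonalizes $\varphi(t_i)$ conjugates $\varphi(\psi(t_i))$ to $\diag(\psi(\theta_{ip}))_p$. This is so because, modulo any power of $\mm$, conjugation is a continuous map of a finite dimensional $K$-algebra. Define
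$$\Theta\colon(TL[[T]])^n\to\cC,\qquad \psi=(\psi_i)_i\mapsto\sum_i\psi_i(t_i).$$
It follows that
\begin{equation}\label{eq:chain}
\nabla\Theta(\psi)=\sum_{i,p}\psi_i'(\lambda_{ip})\,d\theta_{ip}.
\end{equation}

\begin{prop}\label{prop:relations}
The kernel of $\Theta$ has finite dimension $c$, and its nonzero elements have order at most $n$ in $T$. Let $w\in\cC$. For all large $r$, the following hold.
\begin{enumerate}[\rm(1)]
\item The $d\theta_{ip}$ span a space of dimension $nr-c$. As $\psi$ runs over a basis of $\ker\Theta$, the vectors $(\psi_i'(\lambda_{ip}))_{i,p}$ form a basis of the linear relations among them.
\item If $\nabla w$ lies in the span of the $d\theta_{ip}$, then $w\in\operatorname{im}\Theta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U=(T^{n+1}L[[T]])^n$. By Lemma~\ref{lem:shift}, the elements $\ell_1^j,\dotsc,\ell_n^j$ are independent in $\cC_j$ for every $j>n$. Hence $\Theta$ preserves orders on $U$, and $\Theta(U)$ is a closed subspace whose leading forms are spanned by these powers. This gives the first assertion, and $\operatorname{im}\Theta/\Theta(U)$ has dimension $n^2-c$.

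Since $\Theta(U)$ is closed, this quotient has a basis of elements $w_a$ whose leading forms are independent modulo the $\ell_i^j$, $j>n$. Apply Lemma~\ref{lem:shift}(2) with $e$ larger than $n$ and the degrees of these forms. For large $r$, the $\nabla w_a$ and the $\nabla t_i^j$, $n<j\leq r$, are linearly independent. By \eqref{eq:chain}, the $d\theta_{ip}$ span a space of dimension at least $n^2-c+n(r-n)=nr-c$.

Conversely, each $\psi\in\ker\Theta$ gives a relation, by \eqref{eq:chain}. Choose a basis of $\ker\Theta$ with linearly independent leading terms $(c_iT^j)_i$. After division by $\ep^{j-1}$, the corresponding relations reduce modulo $\ep$ to $(jc_ix_{ip}^{j-1})_{i,p}$, where $x_{i1},\dotsc,x_{ir}$ are the distinct eigenvalues of $\ell_i(Y)$. These vectors are independent for $r\geq n$. This proves (1).

If $w\notin\operatorname{im}\Theta$, the same argument shows that $\nabla(\operatorname{im}\Theta+Lw)$ spans a space of dimension at least $nr-c+1$. This proves (2).
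\end{proof}

\section{Diagonalization of a symmetric element}\label{sec:diag}

Throughout this section, $s$ is a symmetric element of a frame and, in the notation of Subsection~\ref{sec:blocks}, $\chi(s)\neq0$. A \emph{descendant} of $s$ is its image under a finite sequence of generic substitutions of either type. When we replace $s$ by a descendant, all notation refers to the new frame.

\subsection{The linear part}

We say that $s$ is \emph{movable} if some $\Trd(s^j)$ has nonzero vertical linear part. Equivalently, $\Tr\beta_\lambda$ is regular for some $\lambda$. It is then regular for all $\lambda$, because the linear parts of these traces are Galois conjugate.

\begin{lem}\label{lem:movable}
The element $s$ has a movable descendant, and all descendants of a movable element are movable.
\end{lem}

\begin{proof}
If $\Trd(s^j)$ has vertical linear part $\hat\ell\neq0$, then that of $\Trd\varphi(s)^j$ is congruent to $\Tr\hat\ell(z')\neq0$ modulo $\ep$. This proves the second statement.

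By Lemma~\ref{lem:good}, we can choose $r$ with $\chi(s(\ep Y))\neq0$. Suppose that every $\Trd\varphi(s)^j$ has zero linear part. By \eqref{eq:alltangent}, applied to the tuple $Y$, the derivative of $\Trd s(\ep Y)^j$ with respect to $\ep$ is zero. So the reduced characteristic polynomial of $s(\ep Y)$ is that of $s_0\in\Delta'$, which is a power of $\chi$. This is impossible in the division algebra $\Delta'$. Replacing $s$ by $\varphi(s)$, we may thus assume that some coefficient $s_x$ in \eqref{eq:projected} is nonzero. Its blocks are then invertible.

If $x$ is vertical, the coefficient of $x^j$ in $\Tr\beta_\lambda^j$ is the trace of a block of $s_x^j$. If $x$ is horizontal, the coefficient of the cyclic word $(xx^*)^j$ in $\Tr\beta_\lambda^{2j}$ is twice the trace of a block of $(s_xs_x^*)^j$. An invertible matrix has a positive power with nonzero trace, so some $\Tr\beta_\lambda^j$ is nonzero in $\cC$. Modulo any power of $\mm$, the matrix $\beta_\lambda^j\oplus0$ is conjugate to a polynomial in $s$. Hence some $\Trd(s^i)$ is nonzero in $\cC$. By Lemma~\ref{lem:shift}(2), $\nabla\Trd(s^i)\neq0$ for large $r$, and then $\varphi(s)$ is movable.
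\end{proof}

\begin{lem}\label{lem:linear}
Suppose that $s$ is movable and that no descendant has a smaller value of $\mu$. Then the $s_x$ generate a field of degree $b=b(s)\leq2$ over $k[s_0]$. After a constant conjugation, the linear part of $\beta_\lambda$ is $\diag(\ell_1I,\dotsc,\ell_bI)$, with regular linear forms $\ell_a$. If $b=2$, then $\ell_2=\ell_1^*$ and these two forms are linearly independent.
\end{lem}

\begin{proof}
For a generic substitution of size $r$ and of either type, $s(\ep Y)$ is diagonalizable with multiplicities at least $\mu(s)$. Its summands $\lambda+\beta_\lambda(\ep Y)$ have disjoint spectra. Therefore $\beta_\lambda(\ep Y)$ has a minimal polynomial of degree at most $r$. This condition is expressed by the vanishing of minors. Dividing by $\ep$ and specializing, we see that it holds for the value of the linear part of $\beta_\lambda$ at any compatible tuple.

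Write \eqref{eq:projected} in a basis of symmetric and skew linear forms $x$, so that $s_x$ has the sign of $x$. The case $r=1$ shows that the symmetric $s_x$ have scalar blocks, that is, they lie in $k[s_0]$. In the symplectic case with $r=2$, the skew matrices are those of trace zero. So, for skew $x,x'$, possibly equal, each block of $s_x\otimes E_{12}+s_{x'}\otimes E_{21}$ satisfies a quadratic equation. This forces $s_xs_{x'}\in k[s_0]$.

Thus \eqref{eq:projected} equals $\ell+\kappa y$, where $\ell$ is a symmetric and $y$ a skew linear form over $k[s_0]$, and $\kappa$ is skew with $\kappa^2\in k[s_0]$. The form $\ell$ is regular since $s$ is movable. If $\kappa y=0$, then $b=1$. Otherwise $\kappa\notin k[s_0]$, because $k[s_0]$ consists of symmetric elements. Then $b=2$, and it remains to diagonalize $\kappa$.
\end{proof}

\subsection{The terms of higher degree}

The next lemma replaces Lemma~\ref{lem:cyclic} for entries that connect two different linear forms.

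\begin{lem}\label{lem:path}
Let $\ell,\ell'$ be independent linear forms and $f$ a homogeneous polynomial of degree $e\geq1$. Suppose that $\omega(fw)=0$ whenever $M$ is a finite dimensional $L\langle X\rangle$-module, and $w\in M$, $\omega\in M^\vee$ satisfy $\ell'w=w$, $\omega\circ\ell=\omega$. Then $f=\ell f'-f'\ell'$ for some $f'$ of degree $e-1$.
\end{lem}

\begin{proof}
Regard $\ell,\ell'$ as letters. The elements $\ell f'-f'\ell'$ satisfy the hypothesis. Subtracting one of them, we may assume that no word of $f$ ends in $\ell'$.

Suppose that $f$ contains a word $\ell^ix_m\dotsm x_1$ with $m\geq1$ and $x_m\neq\ell$. Let $M$ have basis $w_0,\dotsc,w_m$, with $x_jw_{j-1}=w_j$, $\ell'w_0=w_0$, $\ell w_m=w_m$, and all other products of a letter and a basis vector zero. Take $w=w_0$, and let $\omega$ be the coordinate of $w_m$. Then $\omega(fw)$ is the coefficient of the chosen word, a contradiction. So $f$ is a multiple of $\ell^e$. The one dimensional module with $\ell=\ell'=1$ shows that $f=0$.
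\end{proof}

\begin{prop}\label{prop:diagonal}
Some descendant of $s$ is conjugate in $M_N(L\ps X)$ to a matrix $\diag(\lambda_a+t_a)_{a=1}^N$, with $\lambda_a\in L$ and all $t_a$ regular.
\end{prop}

\begin{proof}
Replace $s$ by a movable descendant for which $\mu=\mu(s)$ is least and, subject to this, $b=b(s)$ is largest. Fix $\lambda$ and write $\beta=\beta_\lambda$. Suppose that, after conjugation,
$$\beta\equiv\diag(t_1I,\dotsc,t_bI)+f\pmod{\mm^{e+1}},$$
where $t_a$ has linear part $\ell_a$, and $f$ is homogeneous of degree $e\geq2$ with diagonal blocks of trace zero. By Lemma~\ref{lem:linear}, this holds for $e=2$. We claim that every entry $f'$ of the block $(a,a')$ of $f$ has the form $\ell_af''-f''\ell_{a'}$. If $G$ is the matrix of the $f''$, then conjugation by $1+G$ removes $f$. Absorbing scalar terms into the $t_a$, we then pass from $e$ to $e+1$. Since $G$ has degree $e-1$, the conjugations converge, and the proposition follows.

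To prove the claim, take a generic substitution of size $r\geq2$, orthogonal if $b=1$ and of either type if $b=2$. The matrix $\ell_1(Y)$ has distinct eigenvalues $x_1,\dotsc,x_r$. For $b=1$, this is Lemma~\ref{lem:shift}(1). For $b=2$, the matrix $\ell_1(Y)$ is generic, and $\ell_2(Y)=\ell_1(Y)^*$ has the same eigenvalues.

Let $\dot Y\in M_r(k_2)^X$ be any tuple, and put $Y_v=Y+v\dot Y$, where $v$ is a central variable with $v^2=0$. Diagonalize each $\ep^{-1}t_a(\ep Y_v)$ over $\cO[v]$, with eigenvalues $\tau_{ap}\equiv x_p$ modulo $(\ep,v)$. By Lemma~\ref{lem:block}, $\ep^{-1}\beta(\ep Y_v)$ is conjugate to a direct sum of $r$ matrices of size $\mu$,
$$A_p+vA_p'\equiv\diag(\tau_{1p}I,\dotsc,\tau_{bp}I)+\ep^{e-1}f_p\pmod{\ep^e}.$$
Here $f_p\in M_\mu(k_2[v])$ is obtained from $f$ by replacing each entry $f'$ with the $(p,p)$ entry of $f'(Y_v)$ in the chosen eigenbases. Its diagonal blocks have trace zero.

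The matrices $A_p$ have disjoint spectra, and $s(\ep Y)$ is diagonalizable with multiplicities at least $\mu$. So each $A_p$ is scalar and $\mu(\varphi(s))=\mu$. In particular,
\begin{equation}\label{eq:fp}
f_p\equiv0\pmod v.
\end{equation}
Moreover, $b(\varphi(s))\leq b$ by the choice of $s$. By \eqref{eq:alltangent}, $A_p'$ is conjugate to a value of the linear part of a spectral block of $\varphi(s)$. By Lemma~\ref{lem:linear}, it satisfies a polynomial of degree $b$. If $b=1$, it is scalar, so $f_p=0$. If $b=2$, take $\dot Y$ in the dense open set where, for all $p$, the coefficients of $v$ in $\tau_{1p}$ and $\tau_{2p}$ differ modulo $\ep$. Then Lemma~\ref{lem:block} splits $A_p'$ into two blocks with disjoint spectra, and both must be scalar. In either case, the diagonal blocks of $f_p$ vanish.

Let $f'$ be an entry of the block $(a,a)$. We have shown that $\Tr(\ell_a^ef')(Y_v)=0$ for a dense set of $\dot Y$. Hence all $\partial_x(\ell_a^ef')$ vanish at $Y$, and $\nabla_0(\ell_a^ef')=0$. Taking a large orthogonal substitution, we get $\ell_a^ef'=0$ in $\cC$ by Lemma~\ref{lem:shift}(2). The claim for $f'$ follows from Lemma~\ref{lem:cyclic}.

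Finally, let $f'$ be an entry of the block $(a,a')$ with $a\neq a'$. Since $\ell_a(Y)$ is the adjoint of $\ell_{a'}(Y)$, equation \eqref{eq:fp} says that $\langle u,f'(Y)u\rangle=0$ for every eigenvector $u$ of $\ell_{a'}(Y)$. Consider the triples $(Y',u,x)$ with $Y'$ compatible, $u\neq0$ and $\ell_{a'}(Y')u=xu$. The map $Y'\mapsto\ell_{a'}(Y')$ is onto $M_r$, so these triples form an affine bundle over the pairs $(u,x)$, and thus an irreducible variety. The function $\langle u,f'(Y')u\rangle$ vanishes on the fiber over the generic tuple, so it vanishes everywhere.

Take $M,w,\omega$ as in Lemma~\ref{lem:path}, with $\ell=\ell_a$ and $\ell'=\ell_{a'}$, and add a trivial summand to make $\dim M$ a power of two. In the double \eqref{eq:double}, the vector $u=(w,\omega)$ is fixed by $\ell_{a'}$. Therefore $\omega(f'w)\pm\omega(f'^*w)=0$. Both signs are available, so $\omega(f'w)=0$. Lemma~\ref{lem:path} completes the proof of the claim.
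\end{proof}

Diagonal entries with proportional vertical parts would give dependent equations in Section~\ref{sec:alg}. The main result of this section makes such equations redundant.

\begin{theo}\label{theo:normal}
Some descendant of $s$ is conjugate in $M_N(L\ps X)$ to a matrix
$$\diag\bigl(\lambda_a+\psi_a(t_{i(a)})\bigr)_{a=1}^N,\qquad \lambda_a\in L,\quad \psi_a\in TL[[T]],$$
where $t_1,\dotsc,t_n$ are separated, and for each $i$ there is an $a$ with $i(a)=i$ and $\psi_a=T$.
\end{theo}

\begin{proof}
For a descendant as in Proposition~\ref{prop:diagonal}, let $n$ be the number of lines spanned by the vertical linear parts of the $t_a$. The elements $s_0$ and $s_x$ commute, so they generate a subfield of $\Delta$. The linear parts of the $t_a$ are the images of \eqref{eq:projected} under the $k$-embeddings of this field, each embedding occurring equally often. Since the Galois group permutes the embeddings transitively, $n$ divides $N$. Choose the descendant with $N/n$ least, and number the entries so that $t_1,\dotsc,t_n$ are separated.

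Fix $a$, and let $t=t_i$, $i\leq n$, define the same line as $t_a$. We must show that $t_a$ is conjugate to a power series in $t$. After a generic substitution of size $r\geq2$, the element $\varphi(s)$ has the diagonal form $\diag(\lambda_a+\theta_{ap})$. By \eqref{eq:dtheta}, it is again as in Proposition~\ref{prop:diagonal}, and the entries with first index at most $n$ already give $nr$ different lines. By minimality, there are no others. Using \eqref{eq:dtheta} once more, we see that each $d\theta_{ap}$ is proportional to some $d\theta_{ip'}$. So $\nabla t_a^j$ lies in the span of $d\theta_{i1},\dotsc,d\theta_{ir}$, for all $j$ and $r$. By Proposition~\ref{prop:relations}(2), applied to the single series $t$, the class of every $t_a^j$ lies in the image $\mathcal A$ of $L[[t]]$ in $\cC$.

Regard the linear part $\ell$ of $t$ as a letter. The leading form of a nonzero element of $\mathcal A$ is a multiple of a power of $\ell$. The linear part of $t_a$ is $\gamma\ell+f$, with $\gamma\neq0$ and $f$ horizontal. The class of $t_a^2$ has leading form $\gamma^2\ell^2+2\gamma\ell f+f^2$, so $f=0$.

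Suppose that, after conjugation, $t_a\equiv\psi(t)+f$ modulo $\mm^{e+1}$, where $\psi=\gamma T+\dotsb$ is a polynomial and $f$ is homogeneous of degree $e\geq2$. The class of $t_a^{e+1}-\psi(t)^{e+1}$ lies in $\mathcal A$ and has order at least $2e$. Its component of degree $2e$ is $(e+1)\gamma^e\ell^ef$. Hence $\ell^e(f-\gamma'\ell^e)=0$ in $\cC$ for some $\gamma'\in L$, and $f=\gamma'\ell^e+[\ell,f']$ by Lemma~\ref{lem:cyclic}. Adding $\gamma'T^e$ to $\psi$ and conjugating by $1+f'$, we pass from $e$ to $e+1$. The process converges.
\end{proof}

\section{Making a symmetric element algebraic}\label{sec:alg}

We now solve the equations which say that the eigenvalues are constant. Most of them can be solved by the implicit function theorem. The others come from $\ker\Theta$, and they require two lemmas.

\subsection{Two technical results}

The involution acts on tangent vectors by $v^*(x)=v(x^*)$. We denote by $\cT=\cT^+\oplus\cT^-$ the space of tangent vectors that vanish on the horizontal variables, decomposed according to sign.

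\begin{lem}\label{lem:solve}
Let $k\ps X$ be a frame with $|\hh|=l$, and let $I\subseteq\mm$ be a closed $*$-stable ideal. Suppose that, over a finite extension $K$ of $k$, it is generated as a closed ideal by $f_1,\dotsc,f_m,F_1,\dotsc,F_c$, where
\begin{enumerate}[\rm(a)]
\item the vertical linear parts of the $f_i$ are linearly independent;
\item the $F_a$ are commutator series;
\item every nontrivial linear combination of the quadratic parts of the $F_a$, with coefficients in the algebraic closure $\overline K$, has rank at least $2m+4cl$ on both $\cT^+\times\cT$ and $\cT^-\times\cT$.
\end{enumerate}
Then there is a substitution $\rho\colon k\ps X\to k\ps{\hh,\hh^*}$ that commutes with $*$, fixes the horizontal variables and annihilates $I$.
\end{lem}

\begin{proof}
We first descend the generators to $k$. Let $I_1$ be the closure of $\mm I+I\mm$. Elements of $I$ generate it as a closed ideal if and only if they span $I/I_1$. Choose symmetric or skew elements $f_1,\dotsc,f_m\in I$ whose linear parts form a basis of the linear parts of $I$. They satisfy (a). The classes in $I/I_1$ with zero linear part are represented by commutator series, since this is so over $K$. Choose symmetric or skew commutator series $F_a\in I$ that give a basis of these classes. There are at most $c$ of them, and we now let $c$ denote their number. Their quadratic parts $\omega_a$ are alternating forms.

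Let $\cN=\cN^+\oplus\cN^-$ be the common kernel in $\cT$ of the linear parts of the $f_i$. It has codimension $m$, and the quadratic part of any element of $I_1$ vanishes on $\cN\times\cN$. A nontrivial combination of the new $F_a$ is congruent modulo $I_1$ to a nontrivial combination of the old ones. So every nontrivial combination of the $\omega_a$ has rank at least $4cl$ on $\cN^+\times\cN$ and on $\cN^-\times\cN$.

Let $y_1,\dotsc,y_{2l}$ be the forms $h\pm h^*$. We construct tangent vectors $v_1,\dotsc,v_{2l}$ over $k$ such that
\begin{enumerate}[(i)]
\item $v_j$ has the sign of $y_j$, satisfies $y_i(v_j)=\delta_{ij}$, and is annihilated by the linear parts of $f_1,\dotsc,f_m$;
\item $\omega_a(v_i,v_j)=0$ for all $a,i,j$;
\item the linear forms $\omega_a(v_j,\cdot)$ on $\cN$ are linearly independent.
\end{enumerate}
Suppose that $v_1,\dotsc,v_{j-1}$ have been chosen. Apart from the sign, conditions (i) and (ii) on $v_j$ can be met, by (a) and by (iii) for the earlier vectors. They are stable under $v\mapsto\pm v^*$, with the sign of $y_j$, so averaging gives the required sign. The solutions thus form a nonempty affine space $S$, whose direction has codimension at most $c(j-1)$ in $\cN^\pm$.

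For a nontrivial combination $\omega$ of the $\omega_a$, consider those $v\in S$ for which $\omega(v,\cdot)$ lies in the span of the $c(j-1)$ earlier forms on $\cN$. If there are any, they form an affine subspace of codimension at least $4cl-2c(j-1)\geq2c$. As $\omega$ runs over a projective space of dimension $c-1$, the union of these subspaces is not Zariski dense. Since $k$ is infinite, we can choose $v_j$ outside it.

Start with the linear substitution $\rho(x)=\sum_jv_j(x)y_j$. It commutes with $*$ and fixes the horizontal variables. For $e=2$, it satisfies
\begin{equation}\label{eq:approx}
\rho(f_i)\in\mm^e,\qquad\rho(F_a)\in\mm^{e+1}.
\end{equation}
Assume \eqref{eq:approx} for some $e\geq2$. Add to the images of the vertical variables a correction $\delta\in\cT\otimes k\langle\hh,\hh^*\rangle$ that is homogeneous of degree $e$. The component of degree $e$ of $\rho(f_i)$ changes by the linear part of $f_i$ applied to $\delta$. The component of degree $e+1$ of $\rho(F_a)$ changes by
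$$\sum_j\,[y_j,\omega_a(v_j,\delta)].$$
By (a), a first correction removes the components of degree $e$ of the $\rho(f_i)$. The component of degree $e+1$ of $\rho(F_a)$ is then a sum of commutators, so it has the form $\sum_j[y_j,p_{aj}]$. By (iii), a second correction, with coefficients in $\cN$, removes all these components. The conditions on the total correction are affine linear and stable under the involution. So, after averaging, the corrected substitution commutes with $*$. It satisfies \eqref{eq:approx} for $e+1$, and the limit is the required $\rho$.
\end{proof}

The second lemma shows that a bounded number of trace conditions is compatible with injectivity.

\begin{lem}\label{lem:traces}
Let $w_1,\dotsc,w_m\in k\ps\hh$ and $\uu=\{u_h\mid h\in\hh\}$. For all large $r$, there is a tuple $\eta\in Q\ps\uu^{\hh}$ with constant term $(\ep Y_h)_h$ such that
\begin{enumerate}[\rm(1)]
\item $\Trd w_a(\eta)\sim\Trd w_a(\ep Y)$ for all $a$;
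\item the linear coefficients of $\eta$ are independent modulo inner tuples;
\item the map $f\mapsto f(\eta)$ is injective on $k\ps\hh$.
\end{enumerate}
\end{lem}

\begin{proof}
Only the span of the $w_a$ modulo constants and commutator series matters. So we may assume that they have orders $d_a\geq1$, and leading forms $\bar w_a$ that are independent modulo commutators. Let $W_h$, $h\in\hh$, and $U_1,\dotsc,U_m$ be independent generic elements of $Q_1^{\hh}$, with unused elements of $\xi$ as coordinates. With auxiliary variables $v_a$, put
$$\eta=(\ep Y_h)_h+\sum_hW_hu_h+\sum_aU_av_a.$$
Consider the equations $\Trd w_a(\eta)=\Trd w_a(\ep Y)$. The matrix of coefficients of the $v_{a'}$ has determinant $\ep^{\sum(d_a-1)}(J+O(\ep))$, where
$$J=\det\Bigl(\sum_h\Tr\bigl((\partial_h\bar w_a)(Y)\,U_{a',h}\bigr)\Bigr)_{a,a'}.$$
The tuples $(\partial_h\bar w_a)_h$ are linearly independent, because $\sum_hh\partial_h\bar w_a\sim d_a\bar w_a$. They have independent values on the regular representation of a sufficiently long truncation of $k\langle\hh\rangle$. Hence, for large $r$, the polynomial $J$ is nonzero at some point $Y=0\oplus Y^\circ$, $U_a=0\oplus U_a^\circ$, where $Y^\circ$ and $U^\circ_a$ are tuples of matrices of size $r-1$ over $k$.

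The matrix entries of the $Y_h$, $W_h$, $U_a$ are algebraically independent. Let $A$ be the $k$-algebra generated by them and $J^{-1}$. Our equations have coefficients in $A((\ep))$, and the determinant above is a unit of this ring. Solving degree by degree gives a unique solution $v_a\in A((\ep))\ps\uu$ without constant term. By uniqueness, it also lies in $k'\ps\uu$. Substituting it in $\eta$, we get (1). For large $r$, the generic tuples $W_h$ and $U_a$ are independent modulo inner tuples, which gives (2).

For (3), apply the homomorphism $A\to k$ that sends $Y$ and the $U_a$ to the point above, and $W_h$ to the tuple with $E_{11}$ in position $h$ and zeros elsewhere. It makes $\eta$ block diagonal, with first block $(u_h)_h$. Thus it sends $f(\eta)$ to a matrix whose $(1,1)$ entry is $f(u)$.
\end{proof}

\subsection{The eigenvalue equations}

Let $t_1,\dotsc,t_n$ be separated, and keep the notation of Subsection~\ref{sec:relations}. Fix a basis $\psi^1,\dotsc,\psi^c$ of $\ker\Theta$ with linearly independent leading terms, and put
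\begin{equation}\label{eq:F}
F_a=\sum_{i,p}\bigl(\psi_i^a(\theta_{ip})-\psi_i^a(\lambda_{ip})\bigr)\in K\ps{X'}.
\end{equation}

\begin{lem}\label{lem:rank}
For $r>2n$, every nontrivial $\overline K$-linear combination of the quadratic parts of the $F_a$ has rank at least $(r/2-n)^2-2nr$ on both $\cT^+\times\cT$ and $\cT^-\times\cT$.
\end{lem}

\begin{proof}
Set all variables other than the entries of the matrices $z'$ equal to zero, and replace $z'$ by $\ep z'$. For each $i$, let $A_0+A_1+A_2+\dotsb$ be the resulting expansion of $\ep^{-1}\varphi(t_i)$. Modulo $\ep$, it equals $\ell_i(Y)+\hat\ell_i(z')$. Its coefficients lie in $k_3[\xi][[\ep]]$ for a finite extension $k_3$ of $k_1$. Let $\tau_p$ and $e_p$ be the eigenvalues and eigenprojections of $A_0$. If $\psi^a$ has order $j$, put $\phi_i(T)=\ep^{-j}\psi^a_i(\ep T)$. By \eqref{eq:second}, the quadratic part of $\ep^{-j}F_a$ is the sum over $i$ of
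\begin{equation}\label{eq:quadratic}
\Tr(\phi_i'(A_0)A_2)+\sum_p\frac{\phi_i''(\tau_p)}2\Tr(e_pA_1)^2+\sum_{p\neq q}\phi_i'(\tau_p)\frac{\Tr(e_pA_1e_qA_1)}{\tau_p-\tau_q}.
\end{equation}

Specialize $\ep$ to $0$, and $Y$ to the double of the diagonal tuple with independent generic entries $y(1),\dotsc,y(r/2)$. This homomorphism of $k_3[\xi][[\ep]]$ extends to a place of $\overline K$, with valuation ring $\cV$. The $\tau_p$ lie in $\cV$. Their residues are the $\ell_i(y(p))$ and $\ell_i^*(y(p))$, so each residue occurs at most twice.

Discard from \eqref{eq:quadratic} the middle sum, and the terms of the last sum in which $\tau_p$ and $\tau_q$ have the same residue. For any combination of the $F_a$, this changes the rank by at most $2nr$. Let $e_C\in M_r(\cV)$ be the sum of the $e_p$ with a given residue $C$. What remains of the last sum is
$$\sum_{C\neq C'}\Tr\bigl(\phi_i'(A_0)A_1\,S^{-1}(e_{C'}A_1e_C)\bigr),$$
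where $S(M)=MA_0-A_0M$ is invertible on $e_{C'}M_r(\cV)e_C$. So the remaining form has coefficients in $\cV$.

Scale the given combination of the $\ep^{-j}F_a$ so that its coefficients lie in $\cV$ and are not all in the maximal ideal. The same combination of the tuples $(\phi_i)_i$ then reduces to a nonzero tuple $(P_i)_i$ of polynomials of degree at most $n$ without constant term. Reduction does not increase the rank. Restrict the second argument of the reduced form to tuples of matrices supported in the first diagonal block of the double. We obtain the direct sum, over $p\neq q$ in $\{1,\dotsc,r/2\}$, of the pairings
$$B_{pq}=\sum_i\frac{P_i'(\ell_i(y(p)))}{\ell_i(y(p)-y(q))}\,\hat\ell_i\otimes\hat\ell_i$$
between the $(p,q)$ entries of the first argument and the $(q,p)$ entries of the second. The adjoint interchanges the two diagonal blocks, so the first block of a vector in $\cT^+$, or in $\cT^-$, is arbitrary. The rank is therefore at least the number of nonzero $B_{pq}$.

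For all but at most $n-1$ values of $p$, some $P_i'(\ell_i(y(p)))$ is nonzero. Fix such a $p$. For any $n$ indices $q\neq p$, the points $y(p)-y(q)$ are independent and generic. Since the functions $1/\ell_i$ are linearly independent, the matrix $(1/\ell_i(y(p)-y(q)))_{i,q}$ is invertible. Hence $B_{pq}=0$ for at most $n-1$ indices $q$. This leaves at least $(r/2-n)^2$ nonzero pairings.
\end{proof}

Combining these lemmas, we obtain the inductive step of the construction.

\begin{theo}\label{theo:step}
Let $\Lambda$ be a frame over $k$, let $\jmath\colon B\to\Lambda$ be a good homomorphism, and let $s\in\Lambda$ be symmetric. There exist a frame $\Lambda'$ over an extension $k'$ of $k$ and a $k$-linear $*$-homomorphism $\Phi\colon\Lambda\to\Lambda'$ such that
\begin{enumerate}[\rm(1)]
\item $\Phi\jmath$ is good;
\item $\Phi(s)$ is algebraic over $k'$.
\end{enumerate}
\end{theo}

\begin{proof}
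If $\chi(s)=0$, take the identity. Otherwise, by Lemma~\ref{lem:good}, we may assume that $s$ has the form given in Theorem~\ref{theo:normal}. By the definition of $\Theta$, there are $w_a,w_a'\in L\ps\hh$ such that
\begin{equation}\label{eq:split}
\sum_i\psi_i^a(t_i)\sim w_a+(w_a')^*,\qquad a=1,\dotsc,c.
\end{equation}
Expand the $w_a$ and $w_a'$ in a $k$-basis of $L$. This gives finitely many elements of $k\ps\hh$. Choose a generic substitution $\varphi$ of size $r>2n$ so large that Lemma~\ref{lem:traces} applies to these elements, that Proposition~\ref{prop:relations}(1) holds, and that
\begin{equation}\label{eq:size}
(r/2-n)^2-2nr\geq2nr+4cl.
\end{equation}

Let $\chi_1\in k'[T]$ be the minimal polynomial of the constant term of $\varphi(s)$. Let $I$ be the closed ideal of $k'\ps{X'}$ generated by the coordinates of $\chi_1(\varphi(s))$ in a $k'$-basis of $\Delta'$. It is contained in $\mm$, and it is $*$-stable because $\chi_1(\varphi(s))$ is symmetric.

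Over $K$, the element $\varphi(s)$ is conjugate to the diagonal matrix with entries $\lambda_a+\psi_a(\theta_{i(a)p})$, whose constant terms are simple roots of $\chi_1$. So $K\otimes I$ is generated by the $\theta_{ip}-\lambda_{ip}$. Modulo the closure of its square,
$$F_a\equiv\sum_{i,p}(\psi_i^a)'(\lambda_{ip})(\theta_{ip}-\lambda_{ip}).$$
By Proposition~\ref{prop:relations}(1), $K\otimes I$ is generated by $F_1,\dotsc,F_c$ and by $m=nr-c$ of the $\theta_{ip}-\lambda_{ip}$, say $f_1,\dotsc,f_m$, which have independent vertical linear parts. Applying $\Tr\varphi$ to \eqref{eq:split}, we get
\begin{equation}\label{eq:Fsplit}
F_a\sim\Tr w_a(\tilde h)+\bigl(\Tr w_a'(\tilde h)\bigr)^*+\text{constant}.
\end{equation}

Take $\eta$ from Lemma~\ref{lem:traces}, and the corresponding $\pi$ from Lemma~\ref{lem:slice}(1). Extend $\pi$ to a substitution that commutes with $*$ and fixes the vertical variables of $X'$. Its target is a frame with horizontal variables $\uu\cup\uu^*$, where $|\uu|=l$. By \eqref{eq:Fsplit} and Lemma~\ref{lem:traces}(1), each $\pi(F_a)$ is the sum of a commutator series and a constant. The constant is zero, since $F_a\in\mm$. The substitution $\pi$ does not change the restrictions to $\cT$ of linear and quadratic parts. By Lemma~\ref{lem:rank} and \eqref{eq:size}, the closed ideal generated by $\pi(I)$ satisfies the hypotheses of Lemma~\ref{lem:solve}. Let $\rho$ be the substitution given by that lemma, and put
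$$\Phi=\rho\pi\varphi\colon\Lambda\to\Lambda'=\Delta'\ps{\uu,\uu^*}.$$
Then $\chi_1(\Phi(s))=0$, which is (2).

Since $\rho$ fixes $\uu$, the restriction of $\Phi$ to $\Delta\ps\hh=\Delta\otimes_kk\ps\hh$ is conjugate to $f\mapsto f(\eta)$. Hence (1) follows from Lemma~\ref{lem:traces}(2),(3) and Lemma~\ref{lem:slice}(2).
\end{proof}

\section{The division ring}\label{sec:ring}

The example is a subring of the residue ring of a direct limit of frames. The following observation lets us pass to subrings.

\begin{lem}\label{lem:center}
Let $D\subseteq D'$ be division rings with centers $Z$ and $Z'$. An element of $D$ that is algebraic over $Z'$ is algebraic over $Z$.
\end{lem}

\begin{proof}
The field $C$ generated by $Z$ and $Z'$ centralizes $D$. The ring $D\otimes_ZC$ is simple, so it embeds in $D'$. Hence elements of $D$ that are linearly dependent over $C$ are linearly dependent over $Z$.
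\end{proof}

\begin{theo}\label{theo:main}
Let $k$ be a countable field of characteristic zero. There exist a countable division $k$-algebra $D$ with center $Z$, a $k$-linear involution of $D$, and nonzero elements $g_1,g_2\in D$ with the following properties.
\begin{enumerate}[\rm(1)]
\item The $k$-subalgebra generated by $g_1^{\pm1},g_2^{\pm1}$ is the free group $k$-algebra on the set $\{g_1,g_2\}$.
\item The elements $g_1,g_2,g_1^*,g_2^*$ generate $D$ as a $Z$-algebra.
\item Every symmetric element of $D$ is algebraic over $Z$.
\end{enumerate}
The involution can be chosen to be of the first kind or of the second kind.
\end{theo}

\begin{proof}
Let $k_0$ be a countable extension of $k$, and let $\Lambda_0=\Delta_0\ps{h_1,h_2,h_1^*,h_2^*}$ be a frame over $k_0$. Let $B$ be the group ring over $\Delta_0$ of the free group on $g_1,g_2$. The Magnus homomorphism $B\to\Lambda_0$, $g_i\mapsto1+h_i$, is injective \cite{Fox}, and so it is good.

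We construct frames $\Lambda_i$, with coefficient algebras $\Delta_i$, and $*$-homomorphisms
$$\Lambda_0\to\Lambda_1\to\Lambda_2\to\dotsb$$
such that all the maps $B\to\Lambda_i$ are good. Let $R_i$ be the smallest $*$-stable subring of $\Lambda_i$ that contains the image of $B$ and is closed under inversion of units of $\Lambda_i$. It is countable, and it maps into $R_{i+1}$. There are two kinds of task: to make the image of a nonzero element of $B$ a unit, and to make the image of a symmetric element of some $R_i$ algebraic over the base field. The first is carried out by Lemma~\ref{lem:good}, and the second by Theorem~\ref{theo:step}. Both outcomes persist at all later stages. Each stage creates only countably many tasks, so a diagonal enumeration carries out every task at some stage.

The direct limit $\Lambda_\infty$ is a nonzero ring in which, for every $x$, either $x$ or $1-x$ is a unit. So it is local, and its residue ring $D_\infty$ is a division ring with involution. The base fields of all the frames embed in the center of $D_\infty$, and $B$ embeds in $D_\infty$.

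Let $D_0\subseteq D_\infty$ be the union of the images of the $R_i$. An element of $R_i$ with nonzero image becomes a unit in some later $\Lambda_j$, and its inverse lies in $R_j$. Hence $D_0$ is the division ring generated by $B$ and $B^*$, and it is countable. A symmetric element of $D_0$ lifts to some $x\in R_i$, and then also to $(x+x^*)/2$. It is therefore algebraic over the center of $D_\infty$. By Lemma~\ref{lem:center}, property (3) holds in every $*$-stable division subring of $D_0$.

The involution of $D_0$ is of the first kind. Indeed, a nonzero skew element of $D_0$ lifts to a skew unit $x$ of some $\Lambda_i$. The constant term of $x$ is nonzero and skew, so it is not central in $\Delta_i$. Since $B\to\Lambda_i$ is good, the constant terms of the elements of $B$ span $\Delta_i$. So $[x,y]$ is a unit for some $y\in B$, and the image of $x$ is not central in $D_0$.

For an example of the first kind, take $\Delta_0=k_0=k$ and $D=D_0$. For one of the second kind, take for $\Delta_0$ the quaternion algebra $(\sigma,\tau)$ over $k_0=k(\sigma,\tau)$, with its canonical involution, and let $\iota\in\Delta_0$ be nonzero and skew. Let $D$ be the division $k$-subalgebra of $D_0$ generated by $\iota,g_1,g_2,g_1^*,g_2^*$. Then $\iota$ is central in $D$. In both cases, (1) and (3) hold.

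Finally, let $A$ be the $Z$-subalgebra generated by $g_1,g_2,g_1^*,g_2^*$. It is $*$-stable. For $0\neq x\in A$, the element $xx^*$ is algebraic over $Z$, so $x^{-1}=x^*(xx^*)^{-1}\in A$. Thus $A$ is a division ring, and $A=D$. This proves (2).
\end{proof}

\begin{coro}\label{coro:main}
The division ring $D$ is finitely generated and infinite dimensional over its center, and contains a free algebra of rank two. If $x\in D$ commutes with $x^*$, then there is no $y\in D$ such that $x$ and $y$ freely generate a free algebra over a central subfield. In particular, $D$ contains no free algebra or free group algebra of rank two on symmetric, skew or unitary generators.
\end{coro}

\begin{proof}
By Theorem~\ref{theo:main}(1), $D$ satisfies no polynomial identity, so it is infinite dimensional over $Z$. If $x$ commutes with $x^*$, then $x+x^*$ and $xx^*$ generate a finite field extension of $Z$, and $x$ is a root of $T^2-(x+x^*)T+xx^*$. So $x$ is algebraic over $Z$, say of degree $d$. Then, for every $y\in D$,
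$$\sum_\pi\operatorname{sgn}(\pi)\,x^{\pi(0)}yx^{\pi(1)}y\dotsm yx^{\pi(d)}=0,$$
where $\pi$ runs over the permutations of $\{0,\dotsc,d\}$. This is a nontrivial relation with integer coefficients.
\end{proof}

\section{Further comments}\label{sec:comments}

Countability entered the construction only through the enumeration of the tasks. It cannot be dispensed with: by Montgomery's theorem \cite{Mo}, a division ring with uncountable center and algebraic symmetric elements is algebraic, and so has no free subalgebra. For involutions of the second kind, a specialization argument shows that the original question also has a positive answer when the center is uncountable.

\begin{prop}
Let $D$ be a division ring with uncountable center $Z$ and an involution of the second kind. If $D$ contains a free algebra of rank two, then it contains a free algebra and a free group algebra of rank two on symmetric generators.
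\end{prop}

\begin{proof}
Freeness of a pair does not depend on the central subfield \cite[Lemma~1]{MM}, so let $x,y$ generate a free $Z$-algebra. Fix $m$. The words of length at most $m$ in $x+\gamma x^*$ and $y+\gamma y^*$ are polynomial functions of $\gamma\in Z$, with values in a finite dimensional $Z$-space. They are linearly independent for $\gamma=0$, hence for all but finitely many $\gamma$. So this pair is free for all but countably many $\gamma$.

Let $Z^+$ be the fixed field of the involution in $Z$, and let $\iota\in Z$ be nonzero and skew. The elements $\delta=1+\alpha\iota$, $\alpha\in Z^+$, give uncountably many values $\gamma=\delta^*/\delta$. For one of them, the symmetric elements $S=\delta x+\delta^*x^*$ and $S'=\delta y+\delta^*y^*$ generate a free algebra. Since $Z^+$ is uncountable, by \cite{GS} there are $\alpha,\alpha'\in Z^+$ such that $1+\alpha S$ and $1+\alpha'S'$ generate a free group algebra. These elements are symmetric.
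\end{proof}

Two cases are not decided here. One is that of involutions of the first kind on division rings with uncountable center, where a counterexample would have to contain transcendental symmetric elements. The other is positive characteristic, where the trace arguments of Sections~\ref{sec:traces} and~\ref{sec:diag} do not apply.

\end{document}
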